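# Bubble-sort the input: a short proof of greedy optimality for rankings with flag matroid prefix constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and Yokoi proved that, under flag matroid prefix constraints, a greedy algorithm finds the unique feasible ranking closest to a given ranking in Kendall tau distance. They showed that its output is even the Bruhat-minimum feasible ranking. Their proof combines Gale's theorem with the Björner–Brenti tableau criterion. We prove the full statement without either result. Feed any feasible ranking to the greedy algorithm, which returns it unchanged, and then bubble-sort this input. At each step the output either stays the same or has one inverted pair swapped.

## 1. The theorem

Let $M_1,\dots,M_s$ be matroids on $[n]=\{1,\dots,n\}$, with rank functions $r_1,\dots,r_s$ and ranks $0\le k_1<\dots<k_s\le n$. We assume that they form a *flag matroid*, that is,

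$$
r_i(Y)-r_i(X)\le r_{i+1}(Y)-r_{i+1}(X)\qquad(X\subseteq Y\subseteq[n],\ 1\le i<s).\tag{Q}
$$

A *ranking* is a word containing each letter of $[n]$ exactly once. It is *feasible* if, for every $i$, its first $k_i$ letters form a base of $M_i$.

The problem is to find a feasible ranking closest to a given one in *Kendall tau distance*, the number of pairs that the two rankings order differently. After relabelling, the given ranking is $\mathrm{id}=12\cdots n$. The distance from $\sigma$ to it is then the number of inversions, $\operatorname{inv}(\sigma)$.

**Bruhat order.** An *improving swap* interchanges two letters $y>x$, not necessarily adjacent, such that $y$ stands to the left of $x$. We write $\rho<_{\mathrm B}\sigma$ if $\rho$ is obtained from $\sigma$ by one or more improving swaps. This is the usual Bruhat order, and Remark 1 checks that it agrees with the formulation in [1].

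An improving swap lowers $\operatorname{inv}$ by $1+2c$, where $c$ counts the letters lying between $x$ and $y$ in both position and value. Indeed, the pair $\{x,y\}$ stops being an inversion, each of these $c$ letters loses its two inversions with $x$ and $y$, and every other letter forms as many inversions with $x$ and $y$ as before.

**The greedy algorithm.** Let $\tau$ be any ranking. For each $i$, scan $\tau$ from left to right. Keep a letter if it is independent in $M_i$ together with the letters already kept, and reject it otherwise. Let $B_i(\tau)$ be the set kept. These sets are nested, as we check in Section 3. The output $G(\tau)$ lists the blocks

$$
B_1(\tau),\quad B_2(\tau)\setminus B_1(\tau),\quad\dots,\quad[n]\setminus B_s(\tau)
$$

in turn, each in the order given by $\tau$. Computing it takes $ns$ independence tests and $O(ns)$ further time.

**Theorem.** *The ranking $\gamma=G(\mathrm{id})$ is feasible, and the following hold.*

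**(a)** *Every feasible ranking can be transformed into $\gamma$ by improving swaps, with all intermediate rankings feasible.*

**(b)** *Every feasible $\sigma\ne\gamma$ satisfies $\gamma<_{\mathrm B}\sigma$ and $\operatorname{inv}(\gamma)<\operatorname{inv}(\sigma)$. Thus $\gamma$ is the unique closest feasible ranking.*

**(c)** *The greedy flag is the Gale-minimum flag base. That is, if $D_1\subset\dots\subset D_s$ and each $D_i$ is a base of $M_i$, then for all $i$ and $j\le k_i$, the $j$th smallest element of $B_i(\mathrm{id})$ is at most the $j$th smallest element of $D_i$.*

Parts (b) and (c), with the running time, are the main result of Ando and Yokoi [1, Sections 3.2 and 4]. We prove the stronger statement (a), from which both follow at once.

## 2. Previous work and what is new

Chakraborty, Das, Khan and Subramanian [6] gave an exact algorithm for the special case of block-fair rankings, with an exchange argument for its optimality. Ando and Yokoi [1, Appendix A] observed that the swap used there can violate a prefix constraint. They proved the general theorem in four steps:

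1. Reduce to rankings that are sorted within each block.
2. Show that the greedy bases are nested.
3. Use Gale's theorem [8] to compare each greedy base, entry by entry, with every other base.
4. Turn these inequalities into a Bruhat comparison by the improved tableau criterion of Björner and Brenti [2].

The difficulty lies in step 4. In [2] the criterion is derived from a sharpening of Deodhar's criterion for Coxeter groups. Criteria of this kind also have elementary proofs (see [3, Section 2.1]), in which one selects a transposition by an extremal choice and checks that an array of prefix inequalities survives it.

Another route goes through Coxeter matroids [5]. Lee, Masuda and Park [9, Proposition 2.6] showed that a Coxeter matroid has a unique element closest to any given group element. There, however, the existence of a Bruhat minimum is essentially the definition, so deriving it from (Q) still has to be done.

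**What is new is the proof.** Of the four steps above it keeps only step 2, which takes one sentence. Steps 1, 3 and 4 are replaced by a one-paragraph lemma about two adjacent letters. No tableau criterion is used or reproved, and no prefix inequalities are maintained. There is also no search for a feasible exchange: we make the exchanges in the *input* of the algorithm, where there are no constraints, and the outputs are feasible automatically. This yields (a), which the tableau criterion does not provide.

Two of the ideas have classical sources. Comparing greedy solutions for orders that differ by an adjacent transposition is familiar for polymatroids; the "level" below is $s$ minus Edmonds' greedy vector [7] for $r_1+\dots+r_s$. Passing from adjacent orders to a global Bruhat comparison is the idea behind Borovik's characterization of matroid maps [4], and related exchange properties of Coxeter matroids appear in [5]. Our contribution is to verify the adjacent-order property directly from (Q), for the full output ranking, so that none of this theory is needed.

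## 3. The proof

Say that a set $X$ *spans* $e$ in a matroid with rank function $r$ if $r(X\cup\{e\})=r(X)$. We use two basic facts.

- If $X$ spans $e$, then so does every superset of $X$, by submodularity of $r$.
- A greedy scan returns a base, and it rejects exactly the letters spanned by their predecessors. This is because the set kept so far is always a maximal independent subset of the letters scanned, so its size is their rank.

Here the *predecessors* of a letter are all the letters to its left.

### Levels

Apply (Q) with $X$ the set of predecessors of $e$ and $Y=X\cup\{e\}$: if scan $i$ keeps $e$, then so does scan $i+1$. Hence $B_1(\tau)\subset\dots\subset B_s(\tau)$.

The first $k_i$ letters of $G(\tau)$ therefore form the base $B_i(\tau)$, so **$G(\tau)$ is always feasible**. If $\sigma$ is already feasible, scan $i$ keeps exactly its first $k_i$ letters, so **$G(\sigma)=\sigma$**.

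Define the *level* of a letter $e$ to be the number of scans that reject it:

$$
\ell_\tau(e)=\#\{\,i:\text{the predecessors of }e\text{ in }\tau\text{ span }e\text{ in }M_i\,\}.
$$

The blocks of $G(\tau)$ consist of the letters of level $0,1,\dots,s$, in this order. Their lengths $k_1,\ k_2-k_1,\ \dots,\ n-k_s$ do not depend on $\tau$. The level of a letter depends only on its set of predecessors, and cannot decrease when that set grows.

### One adjacent swap

**Lemma.** *Let $\tau=\alpha\,y\,x\,\beta$ and $\tau'=\alpha\,x\,y\,\beta$ be rankings, where $\alpha,\beta$ are words and $x<y$ are letters. Then $G(\tau')$ either equals $G(\tau)$ or is obtained from it by an improving swap.*

*Proof.* Every letter other than $x,y$ has the same predecessors in $\tau$ and $\tau'$, and hence the same level. Let $\alpha_j$ and $\beta_j$ be the subwords of $\alpha$ and $\beta$ formed by the letters of level $j$. In both outputs, the block of level $j$ begins with $\alpha_j$, ends with $\beta_j$, and has only letters from $\{x,y\}$ in between. Since the block lengths are fixed, every letter other than $x,y$ has the same position in both outputs. So the outputs are equal or differ by interchanging $x$ and $y$. If $y$ precedes $x$ in $G(\tau)$, we are done. Otherwise $\ell_\tau(x)<\ell_\tau(y)$, because a tie would put $y$ first. In passing to $\tau'$, the letter $x$ loses a predecessor and $y$ gains one, so

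$$
\ell_{\tau'}(x)\le\ell_\tau(x)<\ell_\tau(y)\le\ell_{\tau'}(y).
$$

Thus $x$ precedes $y$ in both outputs, and the outputs are equal. ∎

### Proof of the theorem

We have seen that $\gamma$ is feasible. Let $\sigma$ be any feasible ranking, and bubble-sort it:

$$
\sigma=\tau_0,\ \tau_1,\ \dots,\ \tau_m=\mathrm{id},
$$

where each step interchanges any two adjacent letters that are out of order. Apply $G$ to obtain feasible rankings

$$
\sigma=G(\tau_0),\ G(\tau_1),\ \dots,\ G(\tau_m)=\gamma .
$$

By the lemma, each step of this sequence either changes nothing or is an improving swap. This proves (a).

If $\sigma\neq\gamma$, at least one improving swap occurs, which proves (b).

For (c), apply (a) to a ranking whose first $k_i$ letters form $D_i$ for each $i$. An improving swap either leaves the set of the first $k_i$ letters unchanged or replaces one member by a smaller letter. So the $j$th smallest member never increases on the way from $D_i$ to $B_i(\mathrm{id})$. ∎

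## 4. Remarks

**Remark 1 (the definition of Bruhat order).** In [1] the Bruhat order is generated only by the improving swaps with $c=0$. This gives the same order. Suppose that a letter $z$ with $x<z<y$ stands between $y$ and $x$. Showing only these three letters, the swap of $y$ and $x$ factors as

$$
y\,z\,x\ \to\ z\,y\,x\ \to\ z\,x\,y\ \to\ x\,z\,y .
$$

Each of the three swaps is improving and acts on two positions strictly closer together than the original pair. By induction on this distance, every improving swap is a composition of swaps with $c=0$.

**Remark 2 (the exchange argument).** By (a), every feasible ranking other than $\gamma$ admits an improving swap that preserves all prefix constraints simultaneously. Hence local search by feasible improving swaps always ends at $\gamma$. This is the exchange statement that the approach of [6] requires.

For illustration, take the example of [1, Appendix A]. After relabelling, $n=5$, the bases of $M_1$ are all pairs except $\{1,2\}$, and the bases of $M_2$ are all four-element sets. The ranking $15342$ is feasible, but the tempting swap of $5$ and $2$ makes it infeasible. Our proof finds a feasible route. In the table, bars separate the blocks.

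| input $\tau_t$ | output $G(\tau_t)$ | swap in the output | inversions of the output |
|---|---|---|---|
| $15342$ | $15\mid 34\mid 2$ | | 5 |
| $15324$ | $15\mid 32\mid 4$ | $4\leftrightarrow2$ | 4 |
| $15234$ | $15\mid 23\mid 4$ | $3\leftrightarrow2$ | 3 |
| $12534$ | $15\mid 23\mid 4$ | none | 3 |
| $12354$ | $13\mid 25\mid 4$ | $5\leftrightarrow3$ | 2 |
| $12345$ | $13\mid 24\mid 5$ | $5\leftrightarrow4$ | 1 |
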